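\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\W}{\mathscr W}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dec}{\operatorname{dec}}

\begin{document}

\title[A short proof of the enriched limit theorem]{A short proof of the enriched functional limit theorem for heavy tailed dynamical sums}
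\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Freitas and Todd showed that ergodic sums of heavy tailed vector-valued observables converge, in a space $F'$ of decorated c\`adl\`ag paths, to a stable L\'evy process whose jumps carry the clusters of large values that produced them. We give an elementary proof for all indices $0<\alpha<2$. Clusters are coded by words over a finite alphabet, whose joint law comes from a one-step recursion, and a single inequality for paths turns this into convergence in $F'$. No blocks or point processes on sequence spaces are needed, and the moment conditions on the cluster can be dropped. We verify the dependence conditions directly for expanding maps, Benedicks--Carleson maps, Manneville--Pomeau maps and hyperbolic toral automorphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A sum of i.i.d.\ random vectors with regularly varying tails of index $\alpha<2$ is governed by its few largest terms. After normalisation it converges to an $\alpha$-stable L\'evy process in Skorohod's $J_1$ topology. Tyran-Kami\'nska \cite{T10} proved the same for ergodic sums over expanding maps, provided the large values occur in isolation.

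In dynamics they often do not. An orbit passing close to a periodic point at which the observable is singular returns there several times in a row, and the rescaling of time squeezes this cluster into a single instant. Convergence then fails in $J_1$, and if the values change sign it can fail in all of Skorohod's topologies. For time series, Basrak, Planini\'c and Soulier \cite{BPS18} recovered convergence in Whitt's space $E$ \cite{W02}, which remembers the range covered during a cluster. Freitas, Freitas and Todd introduced the finer space $F'$, which remembers every step, and proved convergence in $F'$ for several classes of dynamical systems \cite[Theorem~2.5]{FFT20}. Further applications appear in \cite{C23,CFFT25}. Our aim is a short proof of their theorem.

\subsection{The theorem and its known proofs}

The proof in \cite{FFT20} cuts the orbit into blocks, regarded as points of a quotient of a sequence space. It proves convergence of the resulting point process, using an avoidance estimate from \cite{FFM20} together with determining classes and a tightness criterion for spaces that are not locally compact. One half of the metric of $F'$ is then handled by \cite[Theorem~4.5]{BPS18} and the other half separately. Manneville--Pomeau maps require a second point process, built from sequences of sequences. A different route is taken in \cite{FFMT24}. It starts from $J_1$ convergence for an induced system and also treats bounded observables, but allows only finitely many cluster shapes, one for each direction of jump.

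\subsection{Finite codings, unfolded paths and ergodicity}

Our argument has three parts.

First, we only prove convergence of a finite list: the observations above a fixed level, in order, with their times. Up to a small error, this list is a function of which words over a finite alphabet are read in which of finitely many time intervals. The law of this finite object follows from avoidance probabilities by inclusion--exclusion, and these satisfy a one-step recursion.

Second, we unfold each decorated path into an ordinary path together with a clock. A uniform distance between such pairs controls both halves of the metric of $F'$. The unfolded limit is constructed by passing the negligibility of small jumps from the sums to the limit. This gives the L\'evy process and all its excursions at once, with no moment condition.

Third, we check the dependence conditions for the examples. For the two non-uniformly expanding families, one lemma based on the mean ergodic theorem does this.

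Several ideas are borrowed. Lemma~\ref{lem:count} is a form of the time-change formula \cite{BS09,PS18}. The events $A^{(q)}$ come from \cite{O87,FFT12}, and a recursion like ours is used for hitting times in \cite{HSV99}. The use of avoidance probabilities together with means is a finite version of Kallenberg's criterion \cite{K73}. Distances between parametrised paths appear in \cite{W02,CF19,CKM24}. Cauchy arguments for the truncated limits go back to \cite{DH95,BPS18}; here we apply one to the unfolded path. Lemma~\ref{lem:delay} adapts the method of Zweim\"uller \cite{Z22}.

\subsection{Organisation}

Section~\ref{sec:statement} describes the systems and states the theorem, and Remark~\ref{rem:compare} compares its hypotheses with those of \cite{FFT20}. Section~\ref{sec:lists} proves convergence of the lists for general stationary sequences. Section~\ref{sec:proof} deduces the theorem. Appendix~\ref{app} verifies the dependence conditions for the systems.

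\section{The enriched limit theorem for heavy tailed sums}\label{sec:statement}

\subsection{Stochastic processes arising from dynamics}

Let $T$ preserve a probability measure $\mu$ on a compact manifold $\mathcal X$, let $\Psi\colon\mathcal X\to\R^d$ be measurable, and put $X_j=\Psi\circ T^j$. Large values come from a null set $\M$: outside any neighbourhood of $\M$ the function $\Psi$ is bounded, and near $\M$ we have $\|\Psi\|=g(\dist(\cdot,\M))$, with $g$ strictly decreasing and $g(0^+)=\infty$. We assume that, for some $\alpha\in(0,2)$ and $a_n\to\infty$,
\begin{equation}\label{eq:tail}
n\p(\|X_0\|>ya_n)\to y^{-\alpha}\qquad\text{for all }y>0.
\end{equation}
Extend $(X_j)$ to a two-sided stationary sequence and write $\xi=(\xi_j)_{j\in\Z}=(X_j/a_n)_{j\in\Z}$, suppressing $n$. The process of interest is
\[
S_n(t)=\sum_{j=0}^{\lfloor nt\rfloor-1}\xi_j-tc_n,\qquad t\in[0,1],
\]
where $c_n=0$ if $\alpha<1$ and $c_n=n\E(\xi_0\I_{\{\|\xi_0\|\le1\}})$ if $\alpha\ge1$.

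\subsection{The specific systems}\label{subsec:systems}

We treat the four families of \cite[Section~2.2]{FFT20}.

\smallskip\noindent\textbf{Uniformly expanding systems.} These have summable decay of correlations against $L^1(\mu)$, and include Rychlik maps and Saussol's maps. The set $\M$ and the observable are subject to the requirements of \cite{FFT20}, recalled in Appendix~\ref{app:exp}.

\smallskip\noindent\textbf{Benedicks--Carleson maps.} These have an ergodic invariant probability $\mu=h\,\leb$ \cite{BY92}. We take $\M$ to be a finite set of repelling periodic points at which the density exists: each $\zeta\in\M$ is a Lebesgue point of $h$, with $0<h(\zeta)<\infty$.

\smallskip\noindent\textbf{Manneville--Pomeau maps.} Here $T(x)=x(1+2^\gamma x^\gamma)$ on $[0,\frac12)$ and $T(x)=2x-1$ on $[\frac12,1]$, with $0<\gamma<1$. The measure $\mu$ is the absolutely continuous invariant probability, and $\M\subset(0,1]$ is any finite set.

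\smallskip\noindent\textbf{Hyperbolic automorphisms of $\mathbb T^2$.} Here $\mu=\leb$ and $\M$ is any finite set.

\smallskip
In the last three families, the direction $\Psi/\|\Psi\|$ near each $\zeta\in\M$ is either constant or, as in \cite[(2.6)]{FFT20}, equal to $\Phi^{-1}/\|\Phi^{-1}\|$ for a $C^1$ chart $\Phi$ with $\Phi(0)=\zeta$.

\subsection{The functional space}

An element of $F'$ is a triple $\underline x=(x,S,\{e^s\}_{s\in S})$. Here $x\colon[0,1]\to\R^d$ is c\`adl\`ag and $S\subset(0,1]$ is a countable set containing its discontinuities. Each \emph{excursion} $e^s$ is a c\`adl\`ag path on $[0,1]$ from $x(s^-)$ to $x(s)$, taken up to reparametrisation, and only finitely many excursions have diameter above any given positive number. A c\`adl\`ag function such as $S_n$ is embedded in $F'$ by giving each discontinuity the excursion with a single step, at time $\frac12$.

To \emph{unfold} $\underline x$, insert at each $s\in S$ an interval, with summable lengths, run $e^s$ on that interval, and rescale time to $[0,1]$. This gives a c\`adl\`ag path $u$ and a \emph{clock} $r$, the continuous nondecreasing map of $[0,1]$ onto itself that collapses the inserted intervals again. The pair $(r,u)$ is unique up to reparametrisation.

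Let $\Gamma^\ell$ be the graph of the $\ell$-th coordinate of $x$, completed above each $s\in S$ by the segment $[\inf e^{s,\ell},\sup e^{s,\ell}]$. The distance in $F'$ is
\[
d_{F'}(\underline x,\underline x')=\max_{1\le\ell\le d}d_H(\Gamma^\ell,\Gamma'^\ell)+\inf_\lambda\|u\circ\lambda-u'\|_\infty,
\]
where $d_H$ is the Hausdorff distance. Here and below, $\lambda$ ranges over the increasing homeomorphisms of $[0,1]$.

\subsection{Rare events and the tail process}

We say that the \emph{anchored tail process is well defined} if there is a random sequence $Y=(Y_j)_{j\in\Z}$ with the following properties. For every $\eps>0$, the finite-dimensional distributions of $\xi/\eps$ given $\|\xi_0\|>\eps$ converge to those of $Y$. Moreover, $Y_j\to0$ a.s.\ as $|j|\to\infty$, and
\[
\theta:=\p\Big(\sup_{j<0}\|Y_j\|\le1\Big)>0.
\]
Let $Z$ be $Y$ conditioned on the last event, and let $Q=Z/\|Z\|_\infty$. The transformed processes of \cite[Definition~3.8]{FFT20} are the coordinatewise images of $Y$ and $Z$ under
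\[
\iota(z)=\|z\|^{-\alpha}\,z/\|z\|,\qquad \iota(0)=\infty,
\]
so our assumption is part of the one made there.

Let $(T_i,U_i)$ be the points of a Poisson process on $[0,1]\times(0,\infty)$ with intensity $\theta\,\leb$. Let $(Q_{i,j})_{j\in\Z}$ be i.i.d.\ copies of $Q$, independent of these points, and put $x_{i,j}=U_i^{-1/\alpha}Q_{i,j}$. The pairs formed by $T_i$ and the \emph{cluster} $(x_{i,j})_j$ make up a Poisson process with intensity $\leb\times\eta$, where
\[
\int f\,d\eta=\theta\int_0^\infty\E f(yQ)\,\alpha y^{-\alpha-1}dy.
\]
For $0<\eps<1$ define
\[
V^\eps(t)=\sum_{T_i\le t}\sum_{j\in\Z}x_{i,j}\I_{\{\|x_{i,j}\|>\eps\}}-tb^\eps,\qquad
b^\eps=\I_{\{\alpha\ge1\}}\int\sum_{j\in\Z}x_j\I_{\{\eps<\|x_j\|\le1\}}\,\eta(dx).
\]

\subsection{The limit theorem}

For $\alpha\ge1$ we need the usual condition on small jumps: for all $\beta>0$,
\begin{equation}\label{eq:small}
\lim_{\eps\to0}\limsup_{n\to\infty}\p\bigg(\max_{k\le n}\Big\|\sum_{j=0}^{k-1}\Big(\xi_j\I_{\{\|\xi_j\|\le\eps\}}-\E\big(\xi_j\I_{\{\|\xi_j\|\le\eps\}}\big)\Big)\Big\|\ge\beta\bigg)=0.
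\end{equation}
Put $\upsilon(t)=\tan(\pi(t-\frac12))$, with $\upsilon(0)=-\infty$ and $\upsilon(1)=\infty$.

\begin{theorem}\label{thm:main}
Let $(X_j)$ come from one of the systems of Section~\ref{subsec:systems}, or let it be any stationary sequence in $\R^d$ satisfying conditions $\D_{q_n}$ and $\D^*_{q_n}$ of Section~\ref{subsec:dep}. Assume \eqref{eq:tail}, that the anchored tail process is well defined and, if $\alpha\ge1$, that \eqref{eq:small} holds.

Then, as $\eps\to0$, $V^\eps$ converges uniformly in probability to an $\alpha$-stable L\'evy process $V$. If $\alpha<1$, then $V(t)=\sum_{T_i\le t}\sum_jU_i^{-1/\alpha}Q_{i,j}$, the series being absolutely convergent. Almost surely, the series in
\begin{equation}\label{eq:exc}
e^{T_i}(t)=V(T_i^-)+U_i^{-1/\alpha}\sum_{j\le\upsilon(t)}Q_{i,j},\qquad t\in[0,1],
\end{equation}
converge and $\underline V=(V,\{T_i\}_i,\{e^{T_i}\}_i)$ belongs to $F'$. Finally, $S_n$ converges in distribution to $\underline V$ in $F'$.
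\end{theorem}

\begin{remark}\label{rem:compare}
This is \cite[Theorem~2.5]{FFT20} without its moment conditions on $\sum_j\|Q_j\|$ for $\alpha\ge1$. Three points of comparison should be recorded.

(a) The set of decorated times is written there as the set of discontinuities of $V$. This equals $\{T_i\}_i$ when $\sum_jQ_j\ne0$ a.s. Otherwise $\{T_i\}_i$ must be used, since a cluster with zero sum still makes an excursion.

(b) The statement there does not restrict $\M$, but its proof goes through two dependence conditions, which are checked for particular systems and observables. Section~\ref{subsec:systems} covers those cases.

(c) In \cite{FFT20} the number $\theta$ is given both by the tail process and by O'Brien's formula \eqref{eq:obrien} below. With this identity, the dependence conditions of \cite{FFT20} imply ours (Lemma~\ref{lem:obrien}), so the theorem applies whenever they hold. The identity is derived in \cite[Lemma~3.13]{FFT20} by exchanging two limits. For unbounded run lengths this needs a hypothesis (Example~\ref{ex:echo}), and \cite{FFMT26} states the identity under one. In Section~\ref{subsec:systems} we assume the identity only for uniformly expanding systems with infinite $\M$. In all other cases we prove what is needed.
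\end{remark}

\section{Complete convergence of ordered exceedances}\label{sec:lists}

In this section $(X_j)$ is any stationary sequence satisfying \eqref{eq:tail} whose anchored tail process is well defined. We write $\p_n$ for the law of $\xi$ on $(\R^d)^\Z$, $\sigma$ for the left shift, and $\Rightarrow$ for convergence in distribution.

\subsection{Dependence structure}\label{subsec:dep}

Fix a field $\mathcal H$ of Borel subsets of $\R^d$, and call a member of $\mathcal H$ a \emph{cell} if it is bounded away from $0$. We require two properties.
\begin{itemize}
\item[(H1)] If $H\in\mathcal H$, then $0\notin\partial H$ and $\eta$-a.e.\ $x$ has no coordinate in $\partial H$.
\item[(H2)] Every set bounded away from $0$ lies in a cell. Every cell splits into finitely many cells whose images under $\iota$ have arbitrarily small diameter.
\end{itemize}
The default choice, as in \cite{FFT20}, is the field generated by the sets $\iota^{-1}(\prod_i[e_i,f_i))$, where we take $e_i,f_i\ne0$. It satisfies (H1) because each ray from $0$ meets $\partial H$ in a finite set, while the radial part of $\eta$ has a density.

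A \emph{pattern} is a finite union of sets $\{x: x_j\in H_j\text{ for }0\le j\le m\}$, where $H_j\in\mathcal H$ and $H_0$ is a cell. For $A\subset(\R^d)^\Z$ and an interval of integers $J$, put
\[
\W_J(A)=\bigcap_{j\in J}\sigma^{-j}A^c,\qquad A^{(q)}=A\cap\W_{[1,q]}(A),\qquad \hat A=\bigcup_{k\in\Z}\sigma^{-k}A.
\]
If $A$ is a pattern, so is $A^{(q)}$. The two conditions refer to the same integers $0\le q_n\le t_n$, with $t_n\to\infty$ and $t_n=o(n)$.

\begin{condition}[$\D_{q_n}$]
For all patterns $A_1,\dots,A_L$,
\[
n\sup_G\big|\p_n(A_1^{(q_n)}\cap G)-\p_n(A_1^{(q_n)})\,\p_n(G)\big|\to0,
\]
where $G$ ranges over the events $\bigcap_{l=1}^L\W_{J_l}(A_l^{(q_n)})$ with $J_1<\dots<J_L$ disjoint intervals of integers in $(t_n,n]$.
\end{condition}

\begin{condition}[$\D^*_{q_n}$]
For every pattern $A$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}n\p_n\big(A^{(m\wedge q_n)}\setminus A^{(t_n)}\big)=0.
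\]
\end{condition}

The first is the mixing condition of \cite[Section~3.2]{FFT20}, with $t_n$ the block length. We read that condition with finite unions of patterns and arbitrary integer intervals, as its use there requires. The second condition implies
\begin{equation}\label{eq:Dprime}
n\p_n\big(A^{(q_n)}\setminus A^{(t_n)}\big)\to0\qquad\text{for every pattern }A,
\end{equation}
which is the other dependence condition of \cite{FFT20}. The two are equivalent when $q_n$ is bounded.

\subsection{Counting patterns in clusters}

Let $\nu$ be the measure that counts occurrences in clusters:
\[
\nu(F)=\int\sum_{k\in\Z}F(\sigma^kx)\,\eta(dx).
\]

\begin{lemma}\label{lem:count}
If $F\ge0$ is Borel and vanishes where $\|x_0\|\le\eps$, then $\nu(F)=\eps^{-\alpha}\E F(\eps Y)$.
\end{lemma}

\begin{proof}
Write $\nu_\eps(F)=\eps^{-\alpha}\E F(\eps Y)$, and note that $\|Y_0\|>1$ a.s.\ by \eqref{eq:tail}. Suppose that $F$ vanishes unless $\|x_0\|>\eps$ and $\|x_{-k}\|>\delta$. Then
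\begin{equation}\label{eq:shift}
\nu_\eps(F)=\nu_\delta(F\circ\sigma^k).
\end{equation}
Indeed, if $F$ is bounded, continuous and depends on finitely many coordinates, both sides equal $\lim_n n\E F(\xi)$ by stationarity. Such functions determine a finite measure on the open set in question.

Let $C_\delta=\{x:\|x_0\|>\delta\ge\sup_{j<0}\|x_j\|\}$. The restriction of $\nu_\delta$ to $C_\delta$ is $\theta\delta^{-\alpha}$ times the law of $\delta Z$. If $\delta\le\eps$, then $\nu_\eps$-a.e.\ $x$ has $\sigma^{-k}x\in C_\delta$ for exactly one $k$. Take $F$ as in the statement, split according to $k$, and apply \eqref{eq:shift} to each piece:
\begin{equation}\label{eq:transport}
\nu_\eps(F)=\theta\delta^{-\alpha}\,\E\sum_kF(\delta\sigma^kZ).
\end{equation}
Use this with $\delta=1$, $\eps=y\ge1$ and $F(x)=\phi(x/\|x\|_\infty)\I_{C_y}(x)$, where $\phi\ge0$ is shift invariant. It gives
\[
y^{-\alpha}\E\phi(Q)=\E\big(\phi(Q)\I_{\{\|Z\|_\infty>y\}}\big).
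\]
So $\|Z\|_\infty$ has density $\alpha y^{-\alpha-1}$ on $(1,\infty)$, and it is independent of $Q$ once $Q$ is shifted to have its first maximum at $0$. The function $f=\sum_kF\circ\sigma^k$ is shift invariant and vanishes where $\|x\|_\infty\le\eps$. Hence \eqref{eq:transport} with $\delta=\eps$ reads
\[
\nu_\eps(F)=\theta\int_\eps^\infty\E f(yQ)\,\alpha y^{-\alpha-1}dy=\int f\,d\eta.\qedhere
\]
\end{proof}

By (H1), every pattern $A$ has $\nu$-null boundary. So the lemma and the definition of $Y$ give
\begin{equation}\label{eq:nu}
n\p_n(A)\to\nu(A)<\infty,\qquad\text{and}\qquad\nu(A^{(m)})\downarrow\eta(\hat A)\ \text{ as }m\to\infty.
\end{equation}
The second limit holds because a cluster in which $A$ occurs has exactly one last occurrence. Spheres about $0$ are also null, so \eqref{eq:nu} applies to patterns built from balls as well. For large $n$, both $A^{(m)}$ and $A^{(q_n)}$ lie between $A^{(t_n)}$ and $A^{(m\wedge q_n)}$. Therefore $\D^*_{q_n}$ yields
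\begin{equation}\label{eq:rate}
n\p_n(A^{(q_n)})\to\eta(\hat A).
\end{equation}

The rest of this subsection relates $\D^*_{q_n}$ to \cite{FFT20}. Put $U=\{x:\|x_0\|>\eps\}$. We say that \emph{clusters are short up to time $s_n$} if
\begin{equation}\label{eq:short}
\lim_{m\to\infty}\limsup_{n\to\infty}n\p_n\big(U\setminus\W_{(m,s_n]}(U)\big)=0\qquad\text{for all }\eps>0.
\end{equation}
O'Brien's formula for $\theta$ is the statement
\begin{equation}\label{eq:obrien}
n\p_n(U^{(q_n)})\to\theta\eps^{-\alpha}\qquad\text{for all }\eps>0.
\end{equation}

\begin{lemma}\label{lem:obrien}
Assume \eqref{eq:Dprime}. If \eqref{eq:obrien} holds, or if clusters are short up to time $q_n$, then $\D^*_{q_n}$ holds.
\end{lemma}

\begin{proof}
If $A\subset U$, then $A^{(m\wedge q_n)}\setminus A^{(t_n)}$ lies in the union of $A^{(q_n)}\setminus A^{(t_n)}$ and $U\setminus\W_{(m,q_n]}(U)$. So it is enough to show that \eqref{eq:obrien} makes clusters short up to time $q_n$.

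Since $\eta(\hat U)=\theta\eps^{-\alpha}$, \eqref{eq:nu} and \eqref{eq:obrien} show that $\delta_m:=\limsup_nn\p_n(U^{(m)}\setminus U^{(q_n)})$ tends to $0$. Suppose that $U$ occurs at time $0$ and in $(K+m,q_n]$. Either it also occurs in $(K,K+m]$, or its last occurrence in $[0,K]$ is an occurrence of $U^{(m)}\setminus U^{(q_n)}$. Hence
\[
\limsup_nn\p_n\big(U\setminus\W_{(K+m,q_n]}(U)\big)\le\nu\big(U\setminus\W_{(K,\infty)}(U)\big)+(K+1)\delta_m.
\]
Let $m\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{example}\label{ex:echo}
Let $W_i\ge1$ be i.i.d.\ with $\p(W_i>y)=y^{-\alpha}$, $\alpha<1$, and let
\[
X_j=\max\{W_i: i=j\text{ or }i+\lceil\log W_i\rceil=j\}.
\]
Each large value is repeated after a long delay, so $Y_j=0$ for $j\ne0$. Take $q_n=\lceil\log^2n\rceil$ and $t_n=4q_n$. Outside an event of probability $o(1/n)$, the first $2n$ terms agree with a $q_n$-dependent sequence, so $\D_{q_n}$ and \eqref{eq:Dprime} hold. Yet the large jumps of $S_n$ come in equal pairs, which $Y$ does not see, and \eqref{eq:obrien} fails by a factor of $2$. Thus \eqref{eq:Dprime} cannot replace $\D^*_{q_n}$ in Theorem~\ref{thm:main}.
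\end{example}

\subsection{Complete convergence}

From now on assume $\D_{q_n}$ and $\D^*_{q_n}$. Given $L\in\N$, let $I_l$, for $1\le l\le L$, be the set of integers $j$ with $(j+1)/n\in((l-1)/L,l/L]$.

\begin{proposition}\label{prop:avoid}
For all patterns $A_1,\dots,A_L$,
\[
\p_n\Big(\bigcap_{l=1}^L\W_{I_l}(A_l)\Big)\to\exp\Big(-\frac1L\sum_{l=1}^L\eta(\hat A_l)\Big).
\]
\end{proposition}

\begin{proof}
If $A_l$ occurs in $I_l$ but $A_l^{(q_n)}$ does not, then $A_l$ occurs at one of the last $q_n$ times of $I_l$. This has probability $O(q_n/n)$, so we may replace each $A_l$ by $A_l^{(q_n)}$.

For $j\in I_l$ put $B_j=\sigma^{-j}A_l^{(q_n)}$ and $p_j=\p_n(B_j)=O(1/n)$. Let $G_j=\bigcap_{i=j}^{n-1}B_i^c$ and $g_j=\p_n(G_j)$, with $g_n=1$. Then $g_j=g_{j+1}-\p_n(B_j\cap G_{j+1})$. If $j$ and $j+t_n+1$ lie in the same $I_l$, then, uniformly in $j$,
\begin{align*}
\p_n(B_j\cap G_{j+1})&=\p_n(B_j\cap G_{j+t_n+1})+o(1/n)&&\text{by \eqref{eq:Dprime}}\\
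&=p_j\,g_{j+t_n+1}+o(1/n)&&\text{by }\D_{q_n}\\
&=p_j\,g_{j+1}+o(1/n)&&\text{as }g_{j+t_n+1}-g_{j+1}=O(t_n/n).
\end{align*}
For the $O(t_n)$ remaining values of $j$, the first and last expressions are both $O(1/n)$. So $g_j=(1-p_j)g_{j+1}+e_j$ with $\sum_j|e_j|\to0$, and therefore $g_0=\prod_j(1-p_j)+o(1)$. Now apply \eqref{eq:rate}.
\end{proof}

A \emph{list} is a finite sequence of pairs $(t_k,z_k)\in[0,1]\times(\R^d\setminus\{0\})$ with $t_k$ nondecreasing. Lists of different lengths are at distance $1$, and lists of equal length are at distance $1\wedge\max_k(|t_k-t'_k|+\|\iota z_k-\iota z_k'\|)$. This metric induces entrywise convergence.

Let $B\subset\R^d$ be bounded away from $0$. Let $\Lambda_n(B)$ be the list of the pairs $((j+1)/n,\xi_j)$ with $0\le j<n$ and $\xi_j\in B$. Let $\Lambda(B)$ be the list of the pairs $(T_i,x_{i,j})$ with $x_{i,j}\in B$, ordered by $T_i$ and then by $j$. It is a.s.\ finite.

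\begin{theorem}\label{thm:lists}
If $B=\{z:\delta<\|z\|\le\eps\}$ with $0<\delta<\eps\le\infty$, then $\Lambda_n(B)\Rightarrow\Lambda(B)$.
\end{theorem}

\begin{proof}
Take a cell $H\supset B$. Deleting the entries outside $B$ is a.s.\ continuous at $\Lambda(H)$, so it suffices to prove that $\Lambda_n(H)\Rightarrow\Lambda(H)$. Call $j$ an \emph{exceedance} if $\xi_j\in H$. Put $A=\{x:x_0\in H\}$ and $\kappa=\eta(\hat A)<\infty$.

\textbf{Step 1: coding.} Fix $L$, and split $H$ into finitely many cells whose images under $\iota$ have diameter at most $1/L$. These are our \emph{letters}, and $H^c$ is the \emph{blank}. At an exceedance $j$ we read the word that records the letter or blank containing each of $\xi_j,\dots,\xi_{j+L}$. Let $O_n$ be the set of pairs $(l,w)$ such that $w$ is read at some $j\in I_l$. Similarly, let $O$ be the set of pairs $(l,w)$ such that $w$ is read somewhere in a cluster with $T_i\in((l-1)/L,l/L]$.

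Any set of words defines a pattern. So for every set $\mathcal U$ of pairs, Proposition~\ref{prop:avoid} says that
\[
\p(O_n\cap\mathcal U=\emptyset)\to\p(O\cap\mathcal U=\emptyset).
\]
There are finitely many pairs, so inclusion--exclusion gives $O_n\Rightarrow O$.

\textbf{Step 2: decoding.} From a set $o$ of pairs we form a list $\dec(o)$ as follows. For $l=1,\dots,L$ in turn, choose a word with the fewest blanks among those $w$ with $(l,w)\in o$, if there are any. Write down its letters in order, each as a pair $(l/L,z)$ with $z$ a fixed point of that letter. By Step~1, $\dec(O_n)\Rightarrow\dec(O)$.

Suppose that, for every $l$,
\begin{itemize}
\item[(a)] none of the $L$ times following $I_l$ is an exceedance;
\item[(b)] any two exceedances in $I_l$ are at most $L$ apart.
\end{itemize}
Then the word chosen for $l$ is the one read at the first exceedance in $I_l$, and it records exactly the exceedances in $I_l$. So $\dec(O_n)$ is within $2/L$ of $\Lambda_n(H)$.

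Likewise $\dec(O)$ is within $2/L$ of $\Lambda(H)$, unless two clusters meeting $H$ fall in the same time interval, or some cluster has two entries in $H$ more than $L$ apart. The first event has probability at most $\kappa^2/L$. The probability of the second tends to $0$ as $L\to\infty$, because $\kappa<\infty$ and clusters tend to $0$ at both ends.

\textbf{Step 3: the error.} Condition (a) fails with probability $O(L^2/n)$. Let $N_l$ be the number of occurrences of $A^{(L)}$ in $I_l$. Under (a), the last exceedance in $I_l$ is such an occurrence. So $\p(N_l\ge1)\to1-e^{-\kappa/L}$ by Proposition~\ref{prop:avoid}.

Suppose that (a) holds and that $I_l$ contains exceedances $i$ and $j>i+L$. Either there is an exceedance in $(i+L,i+2L]$, or the last exceedance in $[i,i+L]$ is another occurrence of $A^{(L)}$, and then $N_l\ge2$. Since $\p(N_l\ge2)\le\E N_l-\p(N_l\ge1)$, we get from \eqref{eq:nu}
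\[
\limsup_n\p(\text{(a) or (b) fails})\le\nu\big(A\setminus\W_{(L,2L]}(A)\big)+\nu(A^{(L)})-L(1-e^{-\kappa/L}).
\]
As $L\to\infty$, the right side tends to $0+\kappa-\kappa=0$. Thus $\Lambda_n(H)$ and $\Lambda(H)$ are approximated arbitrarily well in probability by $\dec(O_n)$ and $\dec(O)$. Since $\dec(O_n)\Rightarrow\dec(O)$ for each $L$, the theorem follows (see \cite[Theorem~3.2]{B99}).
\end{proof}

\section{Proof of the enriched limit theorem}\label{sec:proof}

\subsection{Comparing unfolded paths}

Let $\mathcal P$ be the set of pairs $(r,u)$, where $r$ is a continuous nondecreasing map of $[0,1]$ onto itself and $u\colon[0,1]\to\R^d$ is c\`adl\`ag. Give it the pseudometric
\[
d_{\mathcal P}\big((r,u),(r',u')\big)=\inf_\lambda\big(\|r\circ\lambda-r'\|_\infty+\|u\circ\lambda-u'\|_\infty\big).
\]
We call $(r,u)$ a \emph{step path}, with list $(r(s_k),z_k)_{k\le K}$ and drift $b\in\R^d$, if
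\[
u=\sum_{k=1}^Kz_k\I_{[s_k,1]}-br,\qquad0<s_1<\dots<s_K<1.
\]

\begin{lemma}\label{lem:paths}
\begin{itemize}
\item[(a)] The $d_{F'}$-distance between two elements of $F'$ is at most twice the $d_{\mathcal P}$-distance between their unfoldings.
\item[(b)] Two step paths with lists $(t_k,z_k)_{k\le K}$, $(t'_k,z'_k)_{k\le K}$ and drifts $b,b'$ are at $d_{\mathcal P}$-distance at most
\[
(1+\|b\|)\max_k|t_k-t_k'|+\sum_k\|z_k-z_k'\|+\|b-b'\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The segments joining the left limits of a real c\`adl\`ag function to its values, over a compact interval, fill out the segment between its infimum and its supremum. Hence, for any unfolding $(r,u)$, and with $u(0^-)=u(0)$,
\[
\Gamma^\ell=\big\{\big(r(s),\,c\,u^\ell(s^-)+(1-c)u^\ell(s)\big):s,c\in[0,1]\big\}.
\]
Apply this to $(r\circ\lambda,u\circ\lambda)$ and $(r',u')$, and match the points with the same $(s,c)$. This gives $d_H(\Gamma^\ell,\Gamma'^\ell)\le\|r\circ\lambda-r'\|_\infty+\|u\circ\lambda-u'\|_\infty$, which proves (a).

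(b) For small $\beta>0$, the maps $\tilde r=(1-\beta)r+\beta\,\mathrm{id}$ and $\tilde r'=(1-\beta)r'+\beta\,\mathrm{id}$ are homeomorphisms within $\beta$ of $r$ and $r'$. Let $\varphi$ be the piecewise linear homeomorphism of $[0,1]$ that interpolates $\tilde r'(s_k')\mapsto\tilde r(s_k)$, and put $\lambda=\tilde r^{-1}\circ\varphi\circ\tilde r'$. Then $\lambda(s_k')=s_k$ and
\[
\|r\circ\lambda-r'\|_\infty\le\|\varphi-\mathrm{id}\|_\infty+2\beta\le\max_k|t_k-t_k'|+4\beta.
\]
Also $u\circ\lambda-u'=\sum_k(z_k-z'_k)\I_{[s'_k,1]}-b(r\circ\lambda-r')-(b-b')r'$. Let $\beta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Appendix~\ref{app} shows that the systems of Section~\ref{subsec:systems} satisfy $\D_{q_n}$ and $\D^*_{q_n}$. So we assume these conditions, and Theorem~\ref{thm:lists} is available.

\textbf{Step 1: truncating the sums.} An unfolding $(r_n,u_n)$ of $S_n$ has the form
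\[
u_n=\sum_{j=0}^{n-1}\xi_j\I_{[s_j,1]}-c_nr_n,\qquad r_n(s_j)=(j+1)/n,
\]
with $s_j<1$ whenever $\xi_j\ne0$. For $0<\eps<1$, define $u_n^\eps$ by keeping only the terms with $\|\xi_j\|>\eps$ and replacing $c_n$ by
\[
b_n^\eps=\I_{\{\alpha\ge1\}}\,n\E\big(\xi_0\I_{\{\eps<\|\xi_0\|\le1\}}\big).
\]
Lemma~\ref{lem:count} gives $b_n^\eps\to b^\eps$. We claim that, for all $\beta>0$,
\begin{equation}\label{eq:trunc}
\lim_{\eps\to0}\limsup_{n\to\infty}\p(\|u_n-u_n^\eps\|_\infty>\beta)=0.
\end{equation}
If $\alpha<1$, Karamata's theorem gives
\[
\E\|u_n-u_n^\eps\|_\infty\le n\E\big(\|\xi_0\|\I_{\{\|\xi_0\|\le\eps\}}\big)\to\frac{\alpha}{1-\alpha}\,\eps^{1-\alpha}.
\]
Now let $\alpha\ge1$. If exactly $k$ of the $s_j$ are at most $s$, then $k\le nr_n(s)\le k+1$. So $u_n(s)-u_n^\eps(s)$ is within $\eps$ of the $k$-th centred sum in \eqref{eq:small}, and the claim follows.

\textbf{Step 2: the limit at a fixed level.} Number the Poisson points by increasing $U_i$. Insert an interval of length $2^{-i}$ at $T_i$ and rescale to $[0,1]$. Let $r$ be the resulting clock, and let $\varphi_i$ be the increasing affine map of $[0,1]$ onto $r^{-1}(T_i)$. Put $s_{i,j}=\varphi_i(\upsilon^{-1}(j))$ and
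\[
u^\eps=\sum_{i,j}x_{i,j}\I_{\{\|x_{i,j}\|>\eps\}}\I_{[s_{i,j},1]}-b^\eps r.
\]
Then $(r_n,u_n^\eps)$ and $(r,u^\eps)$ are step paths with lists $\Lambda_n(B)$ and $\Lambda(B)$, where $B=\{\|z\|>\eps\}$, and with drifts $b_n^\eps\to b^\eps$. By Lemma~\ref{lem:paths}(b), a Lipschitz function $f$ on $\mathcal P$, evaluated at a step path, is a continuous function of the list and the drift. Theorem~\ref{thm:lists} therefore gives
\begin{equation}\label{eq:fixed}
f(r_n,u_n^\eps)\Rightarrow f(r,u^\eps).
\end{equation}
For $\delta<\eps$, the same argument with $B=\{\delta<\|z\|\le\eps\}$ and $f(r,u)=\|u\|_\infty$ gives
\begin{equation}\label{eq:shell}
\|u_n^\delta-u_n^\eps\|_\infty\Rightarrow\|u^\delta-u^\eps\|_\infty.
\end{equation}

\textbf{Step 3: removing the level.} By \eqref{eq:shell},
\[
\p(\|u^\delta-u^\eps\|_\infty>2\beta)\le\limsup_n\Big(\p(\|u_n-u_n^\delta\|_\infty>\beta)+\p(\|u_n-u_n^\eps\|_\infty>\beta)\Big).
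\]
By \eqref{eq:trunc}, the family $u^\eps$ is thus Cauchy in probability for the uniform norm. So it converges uniformly in probability, and a.s.\ along a sequence $\eps\to0$, to a c\`adl\`ag path $u$. Combining this with \eqref{eq:trunc} and \eqref{eq:fixed}, we obtain
\begin{equation}\label{eq:final}
\E f(r_n,u_n)\to\E f(r,u)\qquad\text{for every bounded Lipschitz $f$ on }\mathcal P.
\end{equation}

\textbf{Step 4: identifying the limit.} Put $V(t)=u(\max r^{-1}(t))$. Since $V^\eps(t)=u^\eps(\max r^{-1}(t))$, the processes $V^\eps$ converge to $V$ uniformly in probability. In particular $V$ is c\`adl\`ag and is continuous off $\{T_i\}_i$. Next,
\[
u^\eps(\varphi_i(t))=V^\eps(T_i^-)+\sum_{j\le\upsilon(t)}x_{i,j}\I_{\{\|x_{i,j}\|>\eps\}}.
\]
Let $\eps\to0$ along the sequence from Step~3. The uniform limit $u\circ\varphi_i$ is constant on each interval $\{j\le\upsilon(t)<j+1\}$ and jumps by $x_{i,j}$ where $\upsilon(t)=j$. It is continuous at $0$ and $1$, with values $V(T_i^-)$ and $V(T_i)$ there. Hence the series in \eqref{eq:exc} converge and $u\circ\varphi_i=e^{T_i}$. As $u$ is c\`adl\`ag, only finitely many of these excursions have diameter above any given positive number. So $\underline V\in F'$, and $(r,u)$ is an unfolding of $\underline V$.

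By Lemma~\ref{lem:paths}(a), a bounded Lipschitz function on $F'$ is a bounded $d_{\mathcal P}$-Lipschitz function of the unfolding, and so it extends to such a function on $\mathcal P$. Thus \eqref{eq:final} shows that $S_n\Rightarrow\underline V$ in $F'$.

It remains to describe $V$. Each $V^\eps$ is a compound Poisson process with drift, so $V$ is a L\'evy process. For an integer $k\ge2$ and $c=k^{1/\alpha}$, the image of $\eta$ under $x\mapsto cx$ is $k\eta$. Hence the sum of $k$ independent copies of $V^\eps(1)$ has the law of $cV^{\eps/c}(1)+cb^{1/c}$. Letting $\eps\to0$ shows that $V$ is $\alpha$-stable. Finally, Lemma~\ref{lem:count} gives $\nu(\|x_0\|>y)=y^{-\alpha}$. So for $\alpha<1$,
\[
\E\sum_{i,j}\|x_{i,j}\|\I_{\{\|x_{i,j}\|\le1\}}=\int_0^1\alpha y^{-\alpha}\,dy<\infty,
\]
and the series for $V$ converges absolutely.\qed

\appendix

\section{The dependence conditions for the dynamical examples}\label{app}

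Write $E_n=\{\|\Psi\|>\eps a_n\}$, so that $\mu(E_n)\sim\eps^{-\alpha}/n$. For a pattern $A$, write $A_n=\{\xi\in A\}\subset\mathcal X$. This set lies in $E_n$ if $\eps$ is small. We regard the events $G$ of condition $\D_{q_n}$ as subsets of $\mathcal X$ in the same way.

\subsection{Uniformly expanding systems}\label{app:exp}

Here there are a Banach space $\mathcal C$ and a summable sequence $\rho$ such that
\[
\Big|\int\phi\cdot\psi\circ T^j\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|\le\rho(j)\|\phi\|_{\mathcal C}\|\psi\|_{L^1(\mu)}.
\]
Let $K_n$ be the $\mathcal C$-norm of the indicator of $A_n^{(q_n)}$. The requirements of \cite[Section~4]{FFT20} are that, for every pattern,
\[
nK_n\rho(t_n)\to0\qquad\text{and}\qquad K_n\sum_{j=q_n}^n\rho(j)\to0.
\]
The first gives $\D_{q_n}$, since $G=T^{-t_n}G'$ for some $G'$. The second gives \eqref{eq:Dprime}, since
\[
n\sum_{q_n<j\le t_n}\mu(A_n^{(q_n)}\cap T^{-j}A_n)\le nt_n\mu(A_n)^2+n\mu(A_n)K_n\sum_{q_n<j\le t_n}\rho(j).
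\]
If $\M$ is finite, then $E_n$ is a union of boundedly many balls, and $\|\I_{E_n}\|_{\mathcal C}$ is bounded for the $BV$ and quasi-H\"older norms used for these maps. The same estimate, with $E_n$ in place of both sets and $m<j\le q_n$, then shows that clusters are short up to time $q_n$. For other sets $\M$ we assume \eqref{eq:obrien}, as explained in Remark~\ref{rem:compare}(c). In either case, Lemma~\ref{lem:obrien} gives $\D^*_{q_n}$.

\subsection{A criterion using only ergodicity}

For the other three families we take $q_n=t_n$. We show that clusters are short up to time $t_n$, and that for every pattern $A$, with $G$ as in $\D_{q_n}$,
\begin{equation}\label{eq:mix}
n\sup_G|\mu(A_n\cap G)-\mu(A_n)\mu(G)|\to0.
\end{equation}
Shortness gives $\D^*_{q_n}$. It also lets us replace the event $A_1^{(q_n)}$ preceding $G$ in $\D_{q_n}$ by the fixed pattern $A_1^{(m)}$, with an error that vanishes as $m\to\infty$. So \eqref{eq:mix} gives $\D_{q_n}$.

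\begin{lemma}\label{lem:delay}
Let $T$ be ergodic. Suppose that for each $\eps>0$ there are measurable times $\tau_n\colon E_n\to\N$ such that:
\begin{itemize}
\item[(i)] $n\mu(\tau_n>t_n)\to0$;
\item[(ii)] $\lim_m\limsup_nn\mu\{x\in E_n:T^jx\in E_n\text{ for some }m<j<\tau_n(x)\}=0$;
\item[(iii)] if $C_n=E_n$, or $C_n=A_n\subset E_n$ for a pattern $A$, then the measures $n\,T^{\tau_n}_*(\mu|_{C_n})$ form a relatively compact sequence in total variation.
\end{itemize}
Then clusters are short up to time $t_n$, and \eqref{eq:mix} holds.
\end{lemma}

\begin{proof}
By invariance of $\mu$, the measures in (iii) have densities $f_n$. These are relatively compact in $L^1(\mu)$, hence uniformly integrable. Take first $C_n=E_n$. A return to $E_n$ at a time in $[\tau_n,t_n]$ places $T^{\tau_n}x$ in $\bigcup_{0\le j\le t_n}T^{-j}E_n$, a set whose measure tends to $0$. Such returns therefore have measure $o(1/n)$, and with (ii) this proves shortness.

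Now take $C_n=A_n$, with $\eps$ so small that all the patterns involved lie in $E_n$. Choose any $G$ for each $n$, and write $G=T^{-t_n}G'$. We have $\I_{G'}\circ T^k=\I_{G'}$ for all $0\le k\le t_n$, except on orbits that visit $E_n$ within $t_n$ steps of an endpoint of one of the $L$ intervals defining $G'$. These orbits have measure $O(t_n/n)$. Let $\mathcal L$ be the transfer operator for $\mu$. By (i) and uniform integrability, for each fixed $K$,
\[
n\mu(A_n\cap G)=\int_{G'}f_n\,d\mu+o(1)=\int_{G'}\frac1K\sum_{k<K}\mathcal L^kf_n\,d\mu+o(1).
\]
By the mean ergodic theorem, $\frac1K\sum_{k<K}\mathcal L^kf\to\int f\,d\mu$ in $L^1(\mu)$ as $K\to\infty$. These operators are contractions, so the convergence is uniform on compact sets. Since $\int f_n\,d\mu=n\mu(A_n)$ and $\mu(G')=\mu(G)$, we obtain \eqref{eq:mix}.
\end{proof}

For the two families of interval maps, the direction of $\Psi$ is constant on each side of each point of $\M$. So each set $\{\xi_0\in H\}$, $H\in\mathcal H$, is a union of boundedly many intervals. As $T$ has two monotone branches, the same holds for the sets $C_n$ in (iii).

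\subsection{Benedicks--Carleson maps}

The set $E_n$ consists of intervals $B_\zeta$ centred at the points $\zeta\in\M$, of radius $\delta_n\asymp1/n$. Fix a small $c>0$. On $B_\zeta$, let $\tau_n$ be the first $j$ for which $T^jB_\zeta$ has length at least $c$. Up to that time the images stay close to the repelling orbit of $\zeta$. So, for some $\chi>1$ and all $j\le\tau_n$, the map $T^j$ is a diffeomorphism on $B_\zeta$ with
\[
|DT^j|\ge C^{-1}\chi^j,\qquad\big|\log|DT^j(x)/DT^j(y)|\big|\le C|T^jx-T^jy|.
\]
The second bound follows from the $C^2$ smoothness of $T$ by summing a geometric series.

Thus $\tau_n=O(\log n)$, and (i) holds with $t_n=\lceil\log^2n\rceil$. For small $c$, a return to $E_n$ at a time $j<\tau_n$ can only be to the interval centred at $T^j\zeta$. This forces $|x-\zeta|\le C\chi^{-j}\delta_n$, which gives (ii).

For (iii), note that $n\int_{B_\zeta}|h-h(\zeta)|\,d\leb\to0$, so we may replace $\mu$ on $B_\zeta$ by $h(\zeta)\leb$. There $|DT^{\tau_n}|\asymp n$. The pushed forward density is therefore uniformly bounded and uniformly Lipschitz on each of boundedly many intervals, and zero elsewhere. Its variation is bounded, and Helly's theorem gives (iii).

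\subsection{Manneville--Pomeau maps}

Choose $y<\min\M$ among the preimages of $\frac12$ under iterates of the left branch. Let $F=T^R$ be the first return map to $\Delta=[y,1]$, and put $R_i=\sum_{k<i}R\circ F^k$. We use the following standard facts \cite{LSV99,Y99,R83}. The measure $\mu$ is ergodic, its density is Lipschitz and bounded below on $\Delta$, and $\mu(R>k)=O(k^{-1/\gamma})$. The map $F$ is a mixing, uniformly expanding Markov map with bounded distortion and finitely many images. Consequently, for every union $C'$ of $i$-cylinders and every measurable $B\subset\Delta$,
\begin{equation}\label{eq:F}
\mu(C'\cap F^{-i}B)\le C\mu(C')\mu(B),\qquad\Big\|\mathcal L_F^if-\int f\,d\mu_\Delta\Big\|_\infty\le C\vartheta^i\|f\|_{BV}.
\end{equation}
Here $\vartheta<1$, and $\mathcal L_F$ is the transfer operator of $F$ for the normalised restriction $\mu_\Delta$.

Take $k_n=\lceil\log^2n\rceil$, $\tau_n=R_{k_n}$ and $t_n=\lceil n^{(1+\gamma)/2}\rceil$. Then $\mu(\tau_n>t_n)\le k_n\mu(R>t_n/k_n)=o(1/n)$, which is (i). The density in (iii) is $n\mathcal L_F^{k_n}\I_{C_n}$ on $\Delta$. By \eqref{eq:F} it is uniformly within $o(1)$ of the bounded constant $n\mu_\Delta(C_n)$, which gives (iii).

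A return counted in (ii) takes place at a time $R_i>m$ with $i<k_n$, and $\{R_i>m\}$ is a union of $i$-cylinders. So, by \eqref{eq:F}, for any $i_0$ the measure in (ii) is at most
\[
C\mu(E_n)\sum_{i\le i_0}\mu(R_i>m)+C\sum_{i_0<i<k_n}\big(\mu(E_n)^2+\vartheta^i\mu(E_n)\big).
\]
Multiply by $n$, and let $n$, $m$ and $i_0$ tend to infinity in that order. This proves (ii).

\subsection{Hyperbolic automorphisms of the torus}

The set $E_n$ is a finite union of discs of radius $\delta_n\asymp n^{-1/2}$. Let $\chi>1$ be the modulus of the expanding eigenvalue, and put $k=\lceil\log^2n\rceil$ and $t_n=4k$.

Slice $E_n$ into unstable chords. The image of a chord under $T^j$ is a segment of length at most $2\delta_n\chi^j$, and a segment of length $\ell$ meets $E_n$ in length $O(\delta_n(1+\ell))$. Pulling back and integrating over the chords gives
\[
\mu(E_n\cap T^{-j}E_n)=O\big(\delta_n^2(\chi^{-j}+\delta_n)\big).
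\]
Summing over $m<j\le t_n$ shows that clusters are short up to time $t_n$.

If $d=2$, let $\mathcal H$ be generated by the intersections of annuli $\{a<\|z\|\le b\}$, $0<a<b\le\infty$, with sectors. We choose the sides of the sectors to avoid the countably many directions charged by coordinates of $Q$, so (H1) and (H2) hold. If $d\ne2$, the direction of $\Psi$ is constant near each point of $\M$ and we keep the default field. In both cases, the boundary of each set $\{\xi_0\in H\}$ lies in boundedly many curves of bounded length.

By \cite{AW70}, $T$ has a Markov partition whose symbols form a mixing finite Markov chain under $\mu$, and the cylinders on the times $[-k,k]$ have diameter $O(\chi^{-k})$. Each set $\{\xi_0\in H\}$ is thus within measure $O(\chi^{-k})$ of a union of these cylinders. Make this replacement in the $O(n)$ events $\{\xi_j\in H\}$ from which $A_n$ and $G$ are built. The total error is $O(n\chi^{-k})=o(1/n)$. For large $n$, the two modified events depend on blocks of symbols at least $k$ apart. Their covariance is exponentially small in $k$, hence $o(1/n)$, and this proves \eqref{eq:mix}.

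\end{document}
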